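# Model structures on presheaves and Grothendieck's test categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothendieck equipped the presheaves on any small category with a class of weak equivalences. We determine exactly when this class belongs to a model structure, with no hypothesis on the cofibrations, and we describe all cofibrantly generated structures that occur. In particular, the presheaves on a pseudo-test category form a model category only if it is a test category. We also construct a pseudo-test category that is not a weak test category.

## 1. Introduction

Simplicial sets are one of many categories of presheaves in which homotopy theory can be done. In *Pursuing Stacks* [Gro83], Grothendieck set out to find all of them. For a presheaf $X$ on a small category $A$, let $|X|$ be the nerve of its category of elements $A/X$. Let $\mathsf W$ be the class of maps $f$ in the presheaf category $\widehat A$ for which $|f|$ is a weak homotopy equivalence. One calls $A$ a *pseudo-test category* if its nerve is contractible and $|-|$ identifies $\widehat A[\mathsf W^{-1}]$ with the homotopy category of spaces. As this is hard to check, Grothendieck introduced stronger conditions
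$$\text{test}\ \Longrightarrow\ \text{weak test}\ \Longrightarrow\ \text{pseudo-test},$$
as well as *local test categories*, whose nerves need not be contractible. The first implication is strict. To our knowledge, it has remained open whether the second is strict; see [Mal05, Gue22] for accounts of the theory.

Grothendieck also asked how his models relate to Quillen's model categories. The main result in this direction is due to Cisinski [Cis06]: the class $\mathsf W$ belongs to a model structure *whose cofibrations are the monomorphisms* if and only if $A$ is a local test category.

Prescribing the cofibrations is a real restriction. On simplicial sets, Beke [Bek10] found an infinite descending chain of other possible classes. If $A$ is a group, then $\mathsf W$ consists of the isomorphisms, so a model structure exists although $A$ is not a local test category. For semisimplicial sets, which do model all homotopy types, no choice of cofibrations works (Example 5.1). Droz and Zakharevich [DZ21] showed that for general categories the existence of a model structure has no first-order characterization. We are therefore left with three questions.

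- For which small categories $A$ is $\mathsf W$ the class of weak equivalences of a model structure?
- When it is, which classes of acyclic fibrations occur?
- Is every pseudo-test category a weak test category?

Our method comes from the work of Mazur, Osorno, Roitzheim, Santhanam, Van Niel and Zapata Castro on finite lattices [MOR+25]. They control all model structures with given weak equivalences through two canonical subclasses: the largest one stable under pullback, $T_{max}$, and the largest one stable under pushout, $K_{max}$. We form the same classes in $\widehat A$ and obtain the following answers.

**Theorem** (Theorem 5.4, Corollary 5.7). *For a connected small category $A$, the class $\mathsf W$ belongs to a model structure on $\widehat A$ if and only if $A$ is a local test category or $\mathsf W$ is stable under pushout. In particular, for a pseudo-test category $A$, a model structure exists if and only if $A$ is a test category.*

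The second alternative is degenerate. It holds exactly when every presheaf is weakly equivalent to its locally constant reflection (Proposition 5.6).

We write $I^\pitchfork$ for the class of maps with the right lifting property against $I$.

**Theorem** (Theorems 4.3 and 5.4). *Suppose that $A$ is connected and that $\mathsf W$ belongs to a model structure. Then $\mathsf{AF}_{min}=K_{max}^\pitchfork\cap\mathsf W$ is the smallest possible class of acyclic fibrations. For a set of maps $I$, the class $I^\pitchfork$ occurs as the acyclic fibrations if and only if*
$$\mathsf{AF}_{min}\subseteq I^\pitchfork\subseteq T_{max}.$$

For simplicial sets we deduce that the cofibrations must be monomorphisms, that there is a proper class of choices, and that no choice is minimal (Theorem 6.5).

**Theorem** (Theorem 6.3). *There is a pseudo-test category that is not a weak test category.*

The first two theorems are proved for Bousfield localizations of spaces as well, under mild nondegeneracy hypotheses. Their form follows [MOR+25, Theorems 4.20 and 5.8], and the formula for $\mathsf{AF}_{min}$ is that of [MOR+25, Corollary 4.26].

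Weak equivalences that are stable under pullback or pushout were already studied by Grothendieck; see also [BB17]. In the first theorem, existence in the local test case is Cisinski's result, and existence in the other case is a standard reflective localization (compare [Sal15]). What is new there is that no further cases occur.

### 1.1. Organization

Section 2 recalls test categories and the published results that we use. Section 3 studies $T_{max}$ and $K_{max}$. In Section 4 we construct and classify the model structures under the condition of the first theorem, and in Section 5 we prove that this condition is necessary. Section 6 treats categories without degeneracies, the pseudo-test counterexample, and simplicial sets.

## 2. Presheaves, Test Categories and Model Structures

In this section we fix our conventions. Model structures are not assumed to be cofibrantly generated or to have functorial factorizations.

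Let $\mathsf E$ be the class of weak equivalences of a left Bousfield localization of simplicial sets at a set of maps. Such classes correspond to Grothendieck's accessible basic localizers [Cis06, §4.2]. We assume that the maps in $\mathsf E$ are bijective on $\pi_0$, which excludes only the localizations that make every nonempty space contractible. We write $L$ for the localization functor on the $\infty$-category $\mathcal S$ of spaces. The *classical case* is the one where $\mathsf E$ consists of the weak homotopy equivalences.

**Definition 2.1.** Let $\mathsf W$ be the class of maps $f$ in $\widehat A$ with $|f|\in\mathsf E$. A presheaf $X$ is *aspherical* if $L|X|$ is contractible.

We identify an object $a$ of $A$ with the presheaf it represents. Since $A/a$ has a terminal object, $|a|$ is contractible. Hence all maps between representables lie in $\mathsf W$.

**Lemma 2.2.**

1. *The class $\mathsf W$ satisfies two-out-of-three, is accessible, and is closed under retracts and filtered colimits.*
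2. *Pushouts of monomorphisms in $\mathsf W$ lie in $\mathsf W$. So do pushouts of maps in $\mathsf W$ along monomorphisms.*
3. *The canonical map $\operatorname{hocolim}_{a\to X}|a|\to|X|$ is a weak homotopy equivalence.*

*Proof.* The set of $n$-simplices of $|X|$ is $\coprod_{a_0\to\cdots\to a_n}X(a_n)$, so $|-|$ preserves colimits and monomorphisms. Thus (1) and (2) are inherited from $\mathsf E$. In (3), the source is a homotopy colimit of nerves of slices of $A/X$, and this is the standard comparison with the nerve of $A/X$. ∎

Let $\Omega$ be the subobject classifier of $\widehat A$, so that $\Omega(a)$ is the set of sieves on $a$. The following conditions are equivalent to Grothendieck's definitions [Mal05, §§1.3, 1.5].

**Definition 2.3.** The category $A$ is

1. a *pseudo-test category* if the terminal presheaf is aspherical and $|-|$ induces an equivalence $\widehat A[\mathsf W^{-1}]\to\mathbf{sSet}[\mathsf E^{-1}]$;
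2. a *weak test category* if the presheaf $a\mapsto\mathrm{Hom}_{\mathbf{Cat}}(A/a,C)$ is aspherical for every small category $C$ with a terminal object;
3. a *local test category* if $\Omega\times a$ is aspherical for every $a\in A$;
4. a *test category* if it is a local test category and the terminal presheaf is aspherical.

Taking $C=\{0<1\}$ in (2) shows that $\Omega$ is aspherical for every weak test category.

**Theorem 2.4** ([Cis06, 4.2.18]). *If $A$ is a local test category, then $\widehat A$ has a cofibrantly generated model structure with weak equivalences $\mathsf W$ whose cofibrations are the monomorphisms.*

The next result is Lurie's form of Smith's recognition theorem. It applies to $\mathsf W$ by Lemma 2.2(1).

**Theorem 2.5** ([Lur09, A.2.6.13]). *Let $I$ be a set of maps with $I^\pitchfork\subseteq\mathsf W$. Suppose that $\mathsf W$ is stable under pushout along every pushout of a map in $I$. Then there is a left proper combinatorial model structure with weak equivalences $\mathsf W$ and acyclic fibrations $I^\pitchfork$.*

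Let $\mathcal C$ be the $\infty$-categorical localization of $\widehat A$ at $\mathsf W$, with mapping spaces $\mathrm{Map}(X,Y)$. It depends only on $\mathsf W$, but any model structure computes it.

**Theorem 2.6** (Dwyer–Kan [DK80, §4]). *Fix a model structure with weak equivalences $\mathsf W$. Let $Y$ be fibrant, and let $Q^\bullet$ be a Reedy cofibrant cosimplicial object whose structure maps lie in $\mathsf W$. Then the canonical map*
$$\operatorname{hocolim}_{\Delta^{op}}\mathrm{Hom}(Q^\bullet,Y)\longrightarrow\operatorname{hocolim}_{\Delta^{op}}\mathrm{Map}(Q^\bullet,Y)$$
*is an equivalence.*

## 3. Universal Weak Equivalences

We now introduce the analogues of the maximal transfer and cotransfer systems of [MOR+25]. The main result of this section is that $K_{max}$ is controlled by a set of maps.

**Definition 3.1.** Let $T_{max}$ be the class of maps all of whose pullbacks lie in $\mathsf W$. Let $K_{max}$ be the class of maps all of whose pushouts lie in $\mathsf W$.

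By Lemma 2.2, $K_{max}$ contains the monomorphisms in $\mathsf W$ and is closed under pushouts and transfinite composition.

**Remark 3.2.** In any model structure with weak equivalences $\mathsf W$, the acyclic cofibrations lie in $K_{max}$ and the acyclic fibrations lie in $T_{max}$. The existence of a model structure therefore forces $\mathsf W=T_{max}\circ K_{max}$.

The following lemma produces maps in $K_{max}$ that need not be injective.

**Lemma 3.3.** *Let $u\colon B\to A$ be a full inclusion with a right adjoint $r$, and let $X\in\widehat A$. Then $|u^*X|\to|X|$ is a weak homotopy equivalence, and the natural map $X\to r^*u^*X$ lies in $K_{max}$. Consequently $u^*$ induces an equivalence $\widehat A[\mathsf W^{-1}]\to\widehat B[\mathsf W^{-1}]$.*

*Proof.* Let $\varepsilon$ be the counit. The inclusion $B/u^*X\to A/X$ has the right adjoint $(a,x)\mapsto(ra,\varepsilon_a^*x)$, which proves the first claim. Thus $u^*$ preserves and reflects weak equivalences. It also preserves pushouts, so every map inverted by $u^*$ lies in $K_{max}$. This applies to $X\to r^*u^*X$. Since $u^*r^*\cong\mathrm{id}$, the functor $r^*$ preserves weak equivalences and induces an inverse equivalence. ∎

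**Example 3.4.** A presheaf on the test category $\Delta\times\{0<1\}$ is a map of simplicial sets $X^1\to X^0$. Every map of such presheaves that is invertible on $X^0$ lies in $K_{max}$, whatever it does on $X^1$.

In a lattice, the weak equivalences of a model structure are closed under taking factors. For presheaves, this survives for factorizations through epimorphisms.

**Lemma 3.5.** *If $ge\in K_{max}$ and $e$ is an epimorphism, then $g$ and $e$ lie in $K_{max}$.*

*Proof.* Since $e$ is an epimorphism, $g$ is the pushout of $ge$ along $e$. Hence $g\in K_{max}$. Any pushout of $e$, followed by the corresponding pushout of $g$, is a pushout of $ge$. Now apply two-out-of-three. ∎

An *elementary quotient* is a map $X\to X/(x=x')$ that coequalizes two sections $x,x'\colon a\to X$.

**Proposition 3.6.** *There is a set $J\subseteq K_{max}$ such that every map in $K_{max}$ is a transfinite composite of pushouts of maps in $J$, followed by a monomorphism.*

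*Proof.* Let $f\colon X\to Y$ lie in $K_{max}$. Identifying sections with the same image one pair at a time writes $f$ as a transfinite composite of elementary quotients followed by a monomorphism. These quotients lie in $K_{max}$ by Lemma 3.5. It remains to show that each elementary quotient in $K_{max}$ is a pushout of one in $K_{max}$ of bounded size.

Fix $a\in A$. Let $\mathcal P$ be the category of presheaves under $a\sqcup a$, and write $\vee$ for its coproduct. Each $Z\in\mathcal P$ has an elementary quotient $e_Z$, and for any map $Z\to Z'$ the quotient $e_{Z'}$ is the pushout of $e_Z$. Let $\mathcal G$ be the full subcategory of those $Z$ with $e_Z\in\mathsf W$. Then $e_Z\in K_{max}$ if and only if every object receiving a map from $Z$ lies in $\mathcal G$.

The category $\mathcal G$ is accessible and closed under filtered colimits. By [AR94, 2.19 and 2.50], there is an uncountable regular cardinal $\kappa$, larger than the number of arrows of $A$, such that every object of $\mathcal G$ is a $\kappa$-filtered colimit of small objects of $\mathcal G$. Here *small* means having fewer than $\kappa$ sections. It follows that
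$$Z\in\mathcal G\iff\text{every map from a small object to }Z\text{ factors through a small object of }\mathcal G.\tag{$*$}$$
For the implication from right to left, note that the small objects of $\mathcal G$ are then cofinal in the filtered category of small objects over $Z$.

Now suppose $e_X\in K_{max}$, and let $D$ run through representatives of the small objects. There are at most $2^\kappa$ of these. Since $X\vee D\in\mathcal G$, the map $D\to X\vee D$ factors through a small $G_D\in\mathcal G$. The object $X\vee D$ is the $\kappa$-filtered colimit of the $U\vee D$ with $U\subseteq X$ small. Hence there is a small $U_D\subseteq X$ such that $D\to U_D\vee D$ already factors through $G_D$.

Put $U=\bigcup_DU_D$, which has at most $2^\kappa$ sections. Suppose $Z$ receives a map from $U$. Any map $D\to Z$ factors through $U_D\vee D$, and so through $G_D$. Thus $Z\in\mathcal G$ by $(*)$. We conclude that $e_U\in K_{max}$, and $e_X$ is a pushout of $e_U$. ∎

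We end the section with two facts about $T_{max}$. The first is Grothendieck's separating interval argument [Mal05, §1.5].

**Lemma 3.7.** *If $p\colon Z\to X$ lies in $T_{max}$ and has two sections $s_0,s_1$ with disjoint images, then the projection $\pi\colon\Omega\times X\to X$ lies in $\mathsf W$.*

*Proof.* Let $\chi\colon Z\to\Omega$ classify the image of $s_1$. Define $h\colon\Omega\times Z\to\Omega\times X$ by $h(\omega,z)=(\omega\cup\chi(z),p(z))$. Then
$$h\circ(1\times s_0)=\mathrm{id},\qquad h\circ(1\times s_1)=(\mathrm{true},\mathrm{id})\circ\pi.$$
The maps $1\times s_i$ are sections of the weak equivalence $1\times p$, so they become equal in $\mathbf{sSet}[\mathsf E^{-1}]$. Therefore $|\pi|$ becomes invertible there, which means that $|\pi|\in\mathsf E$. ∎

A presheaf is *locally constant* if it sends all arrows of $A$ to bijections. These presheaves form a reflective subcategory, and we write $X\to\ell X$ for the reflection.

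**Lemma 3.8.** *The functor $\ell$ inverts every map in $T_{max}$.*

*Proof.* Let $X\to Y$ lie in $T_{max}$. It is the colimit of its pullbacks $P=a\times_YX\to a$ to representables, so it suffices to show that $\ell$ inverts these. Each $P$ is aspherical, hence connected. If $S$ is locally constant, then $S\times a\cong\coprod_{S(a)}a$ over $a$. Therefore $\mathrm{Hom}(a,S)\to\mathrm{Hom}(P,S)$ is bijective. ∎

## 4. From Universal Weak Equivalences to Model Structures

In this section we classify the cofibrantly generated model structures under the following condition. We show in Section 5 that the condition loses no generality for connected $A$.

**Condition 4.1.** Either $A$ is a local test category, or $K_{max}=\mathsf W$.

**Proposition 4.2.** *If Condition 4.1 holds, there is a left proper combinatorial model structure with weak equivalences $\mathsf W$ and acyclic cofibrations $K_{max}$.*

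*Proof.* If $K_{max}=\mathsf W$, let $I$ consist of the maps $\emptyset\to a$ and $a\sqcup a\to a$. Then $I^\pitchfork$ is the class of isomorphisms. Theorem 2.5 gives a model structure in which all maps are cofibrations, as required.

If $A$ is a local test category, let $I_0$ be a set generating the monomorphisms. Put $I=I_0\cup J$, with $J$ as in Proposition 3.6. Then $I^\pitchfork\subseteq I_0^\pitchfork\subseteq\mathsf W$ by Theorem 2.4. The class $\mathsf W$ is stable under pushout along monomorphisms by Lemma 2.2, and along maps in $K_{max}$ by two-out-of-three. So Theorem 2.5 applies. By Proposition 3.6, every map in $K_{max}$ is a cofibration, hence an acyclic cofibration. The converse is Remark 3.2. ∎

The acyclic fibrations of this structure are $\mathsf{AF}_{min}=K_{max}^\pitchfork\cap\mathsf W$. By Example 3.4, it can have more cofibrations than Cisinski's structure.

**Theorem 4.3.** *Assume Condition 4.1.*

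1. *The acyclic fibrations $\mathsf{AF}$ of any model structure with weak equivalences $\mathsf W$ satisfy $\mathsf{AF}_{min}\subseteq\mathsf{AF}\subseteq T_{max}$.*
2. *If $I$ is a set of maps with $\mathsf{AF}_{min}\subseteq I^\pitchfork\subseteq T_{max}$, then there is a left proper combinatorial model structure with weak equivalences $\mathsf W$ and acyclic fibrations $I^\pitchfork$.*

*Proof.* For (1), the acyclic cofibrations lie in $K_{max}$, so every map in $K_{max}^\pitchfork$ is a fibration. This gives the lower bound, and the upper bound is in Remark 3.2.

For (2), the lower bound says that $I$ consists of cofibrations of the structure in Proposition 4.2. That structure is left proper, so the pushout hypothesis of Theorem 2.5 holds. The upper bound gives $I^\pitchfork\subseteq\mathsf W$. ∎

## 5. Weak Equivalence Classes on Presheaf Categories

We now prove that Condition 4.1 is necessary. The following folklore example shows the mechanism; compare the discussion of semisimplicial sets in [Hen20].

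**Example 5.1.** Consider semisimplicial sets in the classical case, and let $f\in T_{max}$. If $f$ is bijective below dimension $n$, its pullback to an $n$-simplex consists of the boundary of that simplex with some number of top cells. Contractibility forces this number to be one. By induction, $f$ is an isomorphism.

By Remark 3.2, a model structure would therefore force $\mathsf W=K_{max}$. Now take two edges with a common source and distinct targets, and fold them onto one edge. This is a weak equivalence. Its pushout along the map identifying the two targets collapses a circle to an edge. Hence no model structure exists.

In general $T_{max}$ cannot be computed so directly. Instead, we ask whether the two ends of a cylinder meet.

**Proposition 5.2.** *Suppose that $\mathsf W$ belongs to a model structure, and let $a\in A$. Then either $\Omega\times a$ is aspherical, or $\mathrm{Map}(a,Y)$ is homotopy discrete for every presheaf $Y$.*

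*Proof.* Choose a Reedy acyclic fibration from a Reedy cofibrant cosimplicial object $Q^\bullet$ to the constant object $a$. Its relative matching maps in degrees $0$ and $1$ are $Q^0\to a$ and the codegeneracy $Q^1\to Q^0$. Both are acyclic fibrations, so both lie in $T_{max}$. The cofaces $d^0,d^1$ are sections of the second map. Let $U\subseteq Q^0$ be their equalizer.

Suppose first that $U$ is empty. Then the two sections have disjoint images, so $\Omega\times Q^0\to Q^0$ lies in $\mathsf W$ by Lemma 3.7. So do $Q^0\to a$ and its pullback $\Omega\times Q^0\to\Omega\times a$. Hence $\Omega\times a$ is aspherical.

Otherwise there is a map $b\to U$ with $b$ representable. Any two vertices of $[n]$ lie on an edge, so this map extends to a map from the constant cosimplicial object $b$ to $Q^\bullet$. Each $b\to Q^n$ lies in $\mathsf W$, because $Q^n\to a$ and the composite $b\to a$ do. For fibrant $Y$ we obtain a commutative square
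$$\begin{array}{ccc}
\operatorname{hocolim}\mathrm{Hom}(Q^\bullet,Y)&\longrightarrow&\operatorname{hocolim}\mathrm{Map}(Q^\bullet,Y)\\
\downarrow&&\downarrow\\
\mathrm{Hom}(b,Y)&\longrightarrow&\mathrm{Map}(b,Y).
\end{array}$$
The top map is an equivalence by Theorem 2.6. The right map is an equivalence because each $b\to Q^n$ lies in $\mathsf W$ and $\Delta$ has contractible nerve. Thus $\mathrm{Map}(a,Y)\simeq\mathrm{Map}(b,Y)$ is a homotopy retract of the set $\mathrm{Hom}(b,Y)$, and so is homotopy discrete. Finally, every presheaf is weakly equivalent to a fibrant one. ∎

**Proposition 5.3.** *Suppose that $\mathrm{Map}(a,X)$ is homotopy discrete for all $a\in A$ and $X\in\widehat A$. Then every map inverted by $\ell$ lies in $K_{max}$.*

*Proof.* Put $X^\sharp(a)=\pi_0\mathrm{Map}(a,X)$. Maps of representables are invertible in $\mathcal C$, so $X^\sharp$ is locally constant. The natural map $X\to X^\sharp$ therefore factors through $\ell X$.

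Consider the right fibration $\mathcal A_X=A\times_{\mathcal C}\mathcal C_{/X}\to A$. Its fibres are the spaces $\mathrm{Map}(a,X)$. By hypothesis, the natural functor $\mathcal A_X\to A/X^\sharp$ is an equivalence.

The functor $L|-|\colon\widehat A\to\mathcal S$ inverts $\mathsf W$, so it factors through $\mathcal C$. Applying it to the tautological cocone on $\mathcal A_X$ gives a map in $\mathcal S$, natural in $X$,
$$|X^\sharp|\simeq\operatorname{colim}_{\mathcal A_X}L|a|\longrightarrow L|X|.$$
Here we use that each $L|a|$ is contractible. Its restriction along $A/X\to\mathcal A_X$ is the canonical map $\operatorname{colim}_{A/X}L|a|\to L|X|$. By Lemma 2.2(3) and the naturality of $\mathrm{id}\to L$, this restriction is the localization map $|X|\to L|X|$.

We have thus factored the localization map naturally as
$$|X|\to|\ell X|\to|X^\sharp|\to L|X|.$$
Applying $L$ shows that $L|X|$ is a natural retract of $L|\ell X|$ in the homotopy category. If $\ell f$ is invertible, then $L|f|$ is a retract of an isomorphism, so $f\in\mathsf W$. Since $\ell$ is a left adjoint, it also inverts all pushouts of $f$. Hence $f\in K_{max}$. ∎

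**Theorem 5.4.** *For a connected small category $A$, the following are equivalent.*

1. *There is a model structure on $\widehat A$ with weak equivalences $\mathsf W$.*
2. *There is a left proper combinatorial model structure with weak equivalences $\mathsf W$ and acyclic cofibrations $K_{max}$.*
3. *Condition 4.1 holds.*

*Proof.* Proposition 4.2 shows that (3) implies (2), and (2) clearly implies (1).

Assume (1), and suppose that $A$ is not a local test category. By Proposition 5.2, there is an object $a$ such that all the spaces $\mathrm{Map}(a,Y)$ are homotopy discrete. Since $A$ is connected, all representables are equivalent in $\mathcal C$, so the same holds for every $a$. Lemma 3.8 and Proposition 5.3 give $T_{max}\subseteq K_{max}$. By Remark 3.2,
$$\mathsf W=T_{max}\circ K_{max}=K_{max}.\qquad∎$$

**Remark 5.5.** For arbitrary $A$, a model structure exists if and only if each component $A_i$ satisfies Condition 4.1. Indeed, $(\widehat A,\mathsf W)$ is the product of the $(\widehat{A_i},\mathsf W)$, and each factor is a slice of $\widehat A$.

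It remains to see how restrictive the second alternative is. We say that $A$ is *Ore* if every diagram $b\to a\leftarrow c$ extends to a commutative square.

**Proposition 5.6.** *Suppose that $K_{max}=\mathsf W$.*

1. *The map $X\to\ell X$ lies in $\mathsf W$ for every $X$.*
2. *If $LS^1$ is not contractible, then $A$ is Ore.*

*In the classical case, (1) conversely implies $K_{max}=\mathsf W$.*

*Proof.* The reflection $X\to\ell X$ is produced by the small object argument from the maps $b\to a$ of representables and their codiagonals $a\sqcup_ba\to a$. The former lie in $\mathsf W=K_{max}$, and then so do the latter by two-out-of-three. This proves (1).

For (2), suppose that $b\to a\leftarrow c$ has no completion. Then the images $U,V\subseteq a$ of the two maps are disjoint and nonempty. Let $P=a\sqcup_{U\sqcup V}a$. The space $|P|$ is equivalent to the suspension of $|U|\sqcup|V|$, so it has $S^1$ as a homotopy retract. On the other hand, two sections of a locally constant presheaf over $a$ that agree on $U$ are equal. Thus $\ell$ inverts $P\to a$, and $P$ is aspherical by (1). This makes $LS^1$ contractible.

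For the converse, a locally constant presheaf $S$ gives a covering space $|S|$ of the nerve of $A$. In the classical case, a weak equivalence between such presheaves is therefore an isomorphism. So (1) identifies $\mathsf W$ with the class of maps inverted by $\ell$, which is stable under pushout. ∎

**Corollary 5.7.** *Suppose that $LS^1$ is not contractible, and let $A$ be a pseudo-test category. Then $\mathsf W$ belongs to a model structure if and only if $A$ is a test category.*

*Proof.* The terminal presheaf is aspherical, so $A$ is connected. By Theorem 5.4 we need only exclude $K_{max}=\mathsf W$. In that case every presheaf is weakly equivalent to a locally constant one, and the connected locally constant presheaves form a set up to isomorphism. But $\mathbf{sSet}[\mathsf E^{-1}]$ has a proper class of nonisomorphic connected objects: the powers of $LS^1$ are local and connected, and their homotopy groups have unbounded cardinality. ∎

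## 6. Examples and Applications

Throughout this section we work in the classical case.

### 6.1. Categories without degeneracies

**Proposition 6.1.** *Let $A$ be connected and not Ore. If some object $a$ receives no nonidentity arrow, then $\mathsf W$ belongs to no model structure.*

*Proof.* We have $\Omega\times a\cong a\sqcup a$, so $A$ is not a local test category. Apply Theorem 5.4 and Proposition 5.6(2). ∎

This covers semisimplicial, precubical and globular sets, as well as directed graphs. In each case the two endpoints of an edge violate the Ore condition.

**Example 6.2.** For a finite connected poset $A$, a model structure exists if and only if $A$ has a least element. Indeed, Proposition 6.1 forces $A$ to be Ore, and a finite connected Ore poset has a least element. Conversely, if $0$ is least, then Lemma 3.3 shows that $\mathsf W$ consists of the maps that are bijective at $0$. This class is stable under pushout.

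### 6.2. A pseudo-test category that is not a weak test category

By Lemma 3.3, the pseudo-test property is unaffected by adding sections that a natural map in $K_{max}$ identifies again. We use such sections to obstruct the weak test property.

Let $\Delta_{inj}$ be the category of the ordinals $[n]$, $n\ge0$, and the injective monotone maps. It is a weak test category [Mal05, §1.7], hence a pseudo-test category.

First form a category $A'$ by adjoining a second copy $w$ of $[1]$. The arrows $w\to[n]$ are all the injective monotone maps. The only nonidentity arrow into $w$ is the vertex $v\colon[0]\to w$ with value $0$. Composition is composition of maps.

The unique arrow $w\to[1]$ of $A'$ is not a composite of two nonidentity arrows. We may therefore replace it by two parallel arrows $\alpha,\beta$, computing all composites of nonidentity arrows in $A'$. Call the resulting category $A$. In it,
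$$\alpha v=\beta v,\qquad e\alpha=e\beta\quad\text{for all }e\colon[1]\to[n]\text{ with }n\ge2.$$

**Theorem 6.3.** *The category $A$ is a pseudo-test category but not a weak test category.*

*Proof.* Composition with $v$ gives bijections $\mathrm{Hom}([n],[0])\to\mathrm{Hom}([n],w)$. Hence the full inclusion $u\colon\Delta_{inj}\to A$ has a right adjoint, which sends $w$ to $[0]$. By Lemma 3.3, the nerve of $A$ is contractible, and $u^*$ induces an equivalence of localizations compatible with $|-|$. So $A$ is a pseudo-test category.

We now show that $\Omega$ is not aspherical. By Lemma 3.3, $|\Omega|$ has the homotopy type of the semisimplicial set $u^*\Omega$, whose $n$-simplices are the sieves on $[n]$ in $A$. Let $S$ be the sieve on $[1]$ consisting of $\alpha$ and the two vertices $[0]\to[1]$. Both faces of $S$ are the maximal sieve on $[0]$, so $S$ is a $1$-cycle.

Suppose that $S=e^*T$ for a sieve $T$ on $[2]$ and an edge $e\colon[1]\to[2]$. Since $\alpha\in S$, we have $e\beta=e\alpha\in T$. This gives $\beta\in S$, a contradiction. Thus $S$ is not a face of any $2$-simplex, and $H_1(|\Omega|;\mathbb Z)\ne0$. ∎

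No such example exists among the *totally aspherical* categories, those for which $|-|$ preserves finite products up to weak equivalence.

**Proposition 6.4.** *A totally aspherical pseudo-test category is a test category.*

*Proof.* Let $A$ be such a category, and suppose it is Ore. Then each $A/X$ is Ore, so every loop at an object $x$ is represented by a span $x\leftarrow y\to x$. Such a span is determined by two arrows of $A$. The fundamental groups of the spaces $|X|$ then have bounded cardinality, which is impossible for a pseudo-test category.

Hence some pair $f\colon b\to a$, $g\colon c\to a$ has no completion. The sieve generated by $f$ restricts to true along $f$ and to false along $g$. So true and false lie in the same component of $|\Omega|$. By total asphericity, the union of sieves induces a multiplication on $|\Omega|$ up to homotopy. Multiplication by false is the identity, while multiplication by true is constant. Thus $|\Omega|$ is contractible, and so is $|\Omega\times a|\simeq|\Omega|$ for every $a$. ∎

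### 6.3. Model structures on simplicial sets

For $A=\Delta$, the class $\mathsf W$ consists of the usual weak homotopy equivalences. The following theorem shows that the lower bound in Theorem 4.3 is the class of trivial Kan fibrations. It also shows that, unlike for finite lattices, the upper bound is not attained.

**Theorem 6.5.** *Consider the model structures on $\mathbf{sSet}$ with weak equivalences $\mathsf W$.*

1. *In each of them, every cofibration is a monomorphism.*
2. *Their classes of cofibrations include a strictly increasing chain indexed by all cardinals.*
3. *For each of them, there is another with strictly fewer cofibrations.*

*Proof.* (1) Suppose that $f\colon X\to Y$ lies in $K_{max}$ and is not injective. Choose distinct simplices $x,x'$ of least dimension $n$ with $f(x)=f(x')$. They have the same faces. A degenerate simplex is determined among degenerate simplices by its faces, so we may assume that $x$ is nondegenerate.

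Then $\mathrm{sk}_nX$ is obtained by attaching the cell $x$ to a subcomplex $X'$ containing $x'$. Sending $x$ to $x'$ defines a retraction $\rho\colon\mathrm{sk}_nX\to X'$, whose mapping cone has reduced homology $\mathbb Z$ in degree $n+1$. The elementary quotient $X\to X/(x=x')$ is the pushout of $\rho$ along a monomorphism, so its mapping cone has the same homology. It is therefore not in $\mathsf W$, contradicting Lemma 3.5.

So $K_{max}$ consists exactly of the monomorphisms in $\mathsf W$, and $\mathsf{AF}_{min}$ is the class of trivial Kan fibrations. Now apply Theorem 4.3(1).

(2) Let $R_\kappa$ be a wedge of $\kappa$ copies of $\Delta^1/\partial\Delta^1$. We enlarge the subdivided generators used by Beke to
$$I_\kappa=\{\mathrm{Sd}\,\partial\Delta^n\to\mathrm{Sd}\,\Delta^n\}_{n\ge0}\cup\{\emptyset\to R_\kappa\}.$$
If $p\in I_\kappa^\pitchfork$, then $\mathrm{Ex}\,p$ is a trivial Kan fibration, so $p\in\mathsf W$. Since $I_\kappa^\pitchfork$ is stable under pullback, Theorem 4.3(2) gives a model structure.

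Attaching a subdivided simplex creates no nondegenerate loop, because each new edge joins the new barycentre to an old vertex. Hence a cofibrant object has at most $\kappa$ nondegenerate loops at each vertex. Since $R_\lambda$ is a retract of $R_\kappa$ for $\lambda\le\kappa$, it is cofibrant exactly when $\lambda\le\kappa$. The classes of cofibrations therefore increase strictly.

(3) Fix a model structure. Choose a cofibration $j\colon\Delta^0\sqcup\Delta^0\to C$ with $C$ contractible, and an integer $m$ greater than the length of some edge path joining the two ends.

Let $P$ be the simplicial set whose $n$-simplices are the tuples in $\{0,\dots,m\}^{n+1}$ with entries pairwise differing by at most $1$. A map into $P$ is a function on vertices that changes by at most $1$ along each edge. The values $0$ and $m$ on the two ends do not extend over $C$. So $j$ does not have the left lifting property against $P\to\Delta^0$.

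For each map $g$ of finite simplicial sets, choose a cofibration $X\to Y$ between cofibrant objects, together with a weak equivalence of arrows from it to $g$. Choose a cylinder $X\sqcup X\to\mathrm{Cyl}\,X\xrightarrow{q}X$ whose first map is a cofibration. By (1), its ends are disjoint. Concatenate $m$ copies of this cylinder and glue $Y$ to the far end, obtaining $Y'$. The inclusion $i_g\colon X\to Y'$ of the near end is a cofibration, and it again maps to $g$ by a weak equivalence of arrows. Let $I$ be the set of the maps $i_g$.

We claim that every map $\varphi\colon X\to P$ extends along $i_g$. On the vertices of the $k$th cylinder outside its near end, use $\min(\varphi q,\,m-k)$. On $Y$, use $0$. This function changes by at most $1$ along each edge. Hence the cofibrations generated by $I$ lie among the given ones and do not include $j$.

By Theorem 4.3(2), it remains to show that every $p\colon Z\to B$ in $I^\pitchfork$ is a weak equivalence. Write $p$ as a filtered colimit of maps $g$ of finite simplicial sets. Each composite square $i_g\to g\to p$ has a diagonal $Y'\to Z$.

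Every element of a homotopy group of $B$ comes from some $Y'$, and so from $Z$. An element of a homotopy group of $Z$ that vanishes in $B$ comes from some $X$ and vanishes in the corresponding $Y'$, so it vanishes in $Z$. The same argument shows that $\pi_0p$ is bijective. Thus $p\in\mathsf W$. ∎

## References

[AR94] J. Adámek and J. Rosický, *Locally presentable and accessible categories*, Cambridge University Press, 1994.

[BB17] M. Batanin and C. Berger, *Homotopy theory for algebras over polynomial monads*, Theory Appl. Categ. 32 (2017).

[Bek10] T. Beke, *Fibrations of simplicial sets*, Appl. Categ. Structures 18 (2010).

[Cis06] D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).

[DK80] W. G. Dwyer and D. M. Kan, *Function complexes in homotopical algebra*, Topology 19 (1980).

[DZ21] J.-M. Droz and I. Zakharevich, *Extending to a model structure is not a first-order property*, New York J. Math. 27 (2021).

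[Gro83] A. Grothendieck, *Pursuing Stacks*, manuscript, 1983.

[Gue22] L. Guetta, *Presheaves of groupoids as models for homotopy types*, arXiv preprint, 2022.

[Hen20] S. Henry, *Weak model categories in classical and constructive mathematics*, Theory Appl. Categ. 35 (2020).

[Lur09] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[Mal05] G. Maltsiniotis, *La théorie de l'homotopie de Grothendieck*, Astérisque 301 (2005).

[MOR+25] K. Mazur, A. M. Osorno, C. Roitzheim, R. Santhanam, D. Van Niel and V. Zapata Castro, *Characterizing model structures on finite lattices*, arXiv preprint, 2025.

[Sal15] A. Salch, *The Bousfield localizations and colocalizations of the discrete model structure*, arXiv:1501.00508.
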